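\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Sharper Stretch Bounds\\ for the Smoothed Analysis of Dijkstra's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

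\begin{document}
\maketitle

\begin{abstract}
A shortest-path tree can distort the distances of a graph very badly. Dorkofikis, Haeupler, Probst Gutenberg, Roeyskoe, Sulser and Z\"ocklein recently proved that correlated noise repairs this: the edge weights can be increased at random, each by an $\varepsilon$-fraction in expectation, so that the shortest-path tree from any root has expected stretch $O(\varepsilon^{-1}\log^5 n/(\log\log n)^2)$.

We reduce the stretch to $O(\varepsilon^{-1}\log^2 n\cdot\log(\varepsilon^{-1}\log n))$, which is $O(\log^2 n\log\log n)$ for constant $\varepsilon$. The perturbation is still independent of the root, and it can be sampled in near-linear expected time.

We also prove that stretch $\Omega(\varepsilon^{-1}\log n)$ is unavoidable, even on series-parallel graphs and even if the perturbation is designed for one known root.
\end{abstract}

\section{Introduction}

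Many graph algorithms begin by passing to a spanning tree that roughly preserves distances. A random spanning tree $T$ of a weighted graph $G$ is a \emph{$\gamma$-approximate low-stretch spanning tree} (LSST) if $\E[\dist_T(u,v)]\le\gamma\dist_G(u,v)$ for all vertices $u,v$. The study of these trees goes back to \cite{AKPW95}. Polylogarithmic stretch was first reached in \cite{EEST08}, the petal decomposition \cite{AN19} gives $O(\log n\log\log n)$, and a recent preprint \cite{Haj26} obtains the optimal $O(\log n)$.

\paragraph{Shortest-Path Trees under Noise.} Each of these constructions builds its tree by a purpose-made recursion. Motivated by the good empirical stretch of plain shortest-path trees, Dorkofikis et al.\ \cite{DHP26} proposed a smoothed analysis \cite{ST04}, in which one may only add a little noise to the weights and must then accept whatever tree Dijkstra's algorithm returns.

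\begin{definition}[Perturbation]
An \emph{$\varepsilon$-perturbation} of $G=(V,E,w)$ is a random function $\Delta:E\to\mathbb{R}_{\ge0}$ with $\E[\Delta(e)]\le\varepsilon w(e)$ for every $e\in E$. We write $\tG=(V,E,\tw=w+\Delta)$. The shortest-path tree of $\tG$ rooted at $r$ is denoted by $\tT_r$ when it carries the weights $\tw$, and by $T_r$ when it carries the weights $w$.
\end{definition}

The main theorem of \cite{DHP26} provides one $\varepsilon$-perturbation under which $\tT_r$ has expected stretch $\widetilde O(1/\varepsilon)$ for every root $r$. The bound given by its proof is
\begin{equation}\label{eq:old}
O\left(\frac{\log^5 n}{\varepsilon\,(\log\log n)^2}\right),
\end{equation}
and to our knowledge no better one is known. The LSST constructions above do not directly give a statement of this type. One can force a chosen tree to be the shortest-path tree of every root by raising each non-tree edge above its tree distance. However, this multiplies the weight of each edge by its stretch, which in the worst case is $\Omega(\log n)$ rather than $1+\varepsilon$. This leaves the following question:
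\begin{center}
\emph{How small can an $\varepsilon$-perturbation make the stretch of exact shortest-path trees?}
\end{center}

\subsection{Our Contribution}

Our main result lowers the exponent of the logarithm from five to essentially two.

\begin{theorem}\label{thm:main}
Let $G=(V,E,w)$ be a connected graph with $n\ge3$ vertices, $m$ edges and positive, polynomially bounded integer weights, and let $\varepsilon\in[\frac1n,1]$. There is an $\varepsilon$-perturbation of $G$ such that for every root $r$ and all distinct $u,v\in V$,
\begin{equation*}
\E\left[\frac{\dist_{\tT_r}(u,v)}{\dist_{\tG}(u,v)}\right]
\le\frac{\E[\dist_{\tT_r}(u,v)]}{\dist_G(u,v)}
=O\left(\frac{\log^2 n}{\varepsilon}\cdot\log\frac{\log n}{\varepsilon}\right).
\end{equation*}
It can be sampled in expected time $\widetilde O(m)$.
\end{theorem}

For $\varepsilon\ge1/\mathrm{polylog}(n)$ the bound is $O(\varepsilon^{-1}\log^2 n\log\log n)$. It is never more than $O(\varepsilon^{-1}\log^3 n)$, so it improves on \eqref{eq:old} over the whole range of $\varepsilon$. Taking $\varepsilon=1$ also improves the stretch of the near-linear-time perturbation algorithm for LSSTs in \cite{DHP26} from $O(\log^5 n)$ to $O(\log^2 n\log\log n)$. If arbitrary spanning trees are allowed, the bounds of \cite{AN19,Haj26} remain smaller.

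Our second result shows that for small $\varepsilon$ those bounds are out of reach of any perturbation. A cycle forces stretch $\Omega(1/\varepsilon)$, and diamond graphs force stretch $\Omega(\log n)$ on every distribution of trees \cite{GNRS04}. We show that the two losses multiply.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and all $\varepsilon\in[\frac1n,\frac1{32}]$, there are an $n$-vertex series-parallel graph $G$ with polynomially bounded integer weights and a root $r$ with the following property. For every $\varepsilon$-perturbation of $G$ and every way of breaking ties, some pair $u,v$ satisfies
\begin{equation*}
\E\left[\frac{\dist_{T_r}(u,v)}{\dist_{\tG}(u,v)}\right]=\Omega\left(\frac{\log n}{\varepsilon}\right).
\end{equation*}
\end{theorem}

This expectation is at most each of the two quantities in Theorem~\ref{thm:main}. A gap of $O(\log n\cdot\log(\varepsilon^{-1}\log n))$ remains between the two theorems, and we do not close it.

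\subsection{Technical Overview}

We keep the plan of \cite{DHP26}. Build a hierarchy of clusterings at scales $D_\ell$, and put a random toll on every edge cut at level $\ell$. If the toll fluctuates by about $\sigma_\ell=\eta D_\ell$, then the shortest paths from $r$ to the ends of an edge $(u,v)$ enter its level-$\ell$ cluster through a common edge, except with probability about $w(u,v)/\sigma_\ell$. The stretch is therefore governed by
\begin{equation*}
\frac1\eta\sum_\ell\frac{\text{perturbed diameter of the level-$(\ell+1)$ cluster of }u}{D_\ell}.
\end{equation*}
Up to $\log\log n$ factors, \cite{DHP26} has $\log^2 n$ for the sum and $\varepsilon/\log^3 n$ for $\eta$. We obtain $O(\log n)$ and, up to a factor $\log(\varepsilon^{-1}\log n)$, $\varepsilon/\log n$. This takes three changes.

\paragraph{Diameters That Telescope.} We use ball carving with exponential radii \cite{Bar96}, drawing each center uniformly from the remaining vertices. With mean radius $D$, the center $c$ that captures $u$ has probability roughly proportional to $e^{-\dist(c,u)/D}$. Let $Z(D)$ be the sum of these terms. The ball that captures $u$ then has expected radius $O(D)(1+\ln(Z(2D)/Z(D)))$. When the scales are powers of two, the logarithms telescope to $\ln n$. Telescoping local growth across scales is the idea of \cite{FRT04}, and \cite{KPR25} gives an analysis across scales for random-shift decompositions. We need a form of it that controls strong diameters.

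\paragraph{Smaller Tolls through Portals.} To single out one of $k$ boundary edges by a margin $\sigma$, exponential tolls need a range of about $\sigma\log k$. With $k=\mathrm{poly}(n)$, this costs a factor $\log n$ at every level. We reduce $k$ by using portals, in the spirit of \cite{Aro98,Tal04}. The boundary of a cluster is covered by small cells, only one edge between any two cells remains usable, and the others are made more expensive than the detour through it. The range of a toll then depends on the volume growth over only $h=O(\log(\varepsilon^{-1}\log n))$ consecutive scales, and these growths sum to $O(h\log n)$.

The difficulty is that aligning a ball with cells can increase the probability of cutting an edge, and can leave a cut edge in a cell of unusually small volume. We use shifted Voronoi cells as in \cite{MPX13}, with one modification: all shifts inside the ball are multiplied by one random factor, and all shifts outside by another. A cell that would cause a large toll has a large shift, so its boundary is spread over a proportionally larger distance. The two effects cancel (Lemma~\ref{lem:range}).

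\paragraph{Avoiding Diameter Preservation.} In \cite{DHP26}, all perturbed diameters are bounded with high probability, and that proof uses a ratio of $\Theta(\log n)$ between scales. We never bound a perturbed diameter. Let $z$ be the vertex of a cluster $C\ni u$ that is closest to $r$ in $\tG$. Every vertex of $C$ on the shortest $r$--$u$ path is within $\dist_{\tG}(z,u)$ of $u$, and $z$ is independent of the noise inside $C$. So one distance between two fixed vertices suffices. This distance is correlated with $\tw(u,v)$, and we bound the expected product of the two directly (Claim~\ref{clm:product}), using the shortcutting idea of \cite{DHP26}.

\paragraph{The Lower Bound.} Consider two parallel branches of equal length that meet at a vertex $t$. Vertices close to $t$ on different branches are far apart in the tree, unless the tree passes through $t$ and runs backwards into one of the branches. Along a shortest path from $r$, every piece that is traversed backwards must be paid for by noise on that path. In a recursive construction, the payments of $\Omega(\log n)$ scales add up.

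\section{Preliminaries}

\paragraph{Basic Notation.} The graph $G$ is simple and connected, with weights in $\{1,\dots,W\}$ for $W\le n^{O(1)}$. Hidden constants may depend on this exponent. For a graph $H$, we write $B_H(x,R)$ for the closed ball of radius $R$ around $x$, and $\delta_H(S)$ for the set of edges of $H$ with exactly one end in $S$. Vertices in different components are at distance $\infty$. The weight of a walk counts edges with multiplicity. Running times assume unit-cost sampling of, and arithmetic on, real numbers.

\paragraph{Parameters.} For a large constant $c_1\ge1$, fixed in Lemma~\ref{lem:charge}, let
\begin{equation*}
\lambda\coloneqq1+2\ln n,\qquad
\eta\coloneqq\frac{\varepsilon}{c_1\lambda\ln(\lambda/\varepsilon)},\qquad
h\coloneqq\left\lceil\log_2\frac{32\lambda^2}{\eta}\right\rceil,\qquad
L\coloneqq\lceil\log_2(8\lambda nW)\rceil .
\end{equation*}
Then $\eta\le1/\lambda$ and $L=O(\lambda)$. No hidden constant depends on $c_1$ before it is fixed. Level $\ell\in\{0,\dots,L\}$ uses four lengths:
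\begin{equation*}
D_\ell\coloneqq\frac{2^\ell}{8\lambda},\qquad
\sigma_\ell\coloneqq\eta D_\ell,\qquad
\zeta_\ell\coloneqq\frac{\sigma_\ell}{4},\qquad
\rho_\ell\coloneqq\frac{\zeta_\ell}{2\lambda}.
\end{equation*}
They are the scale of the balls, the scale of the tolls, the maximum radius of a cell, and the unit for the shifts. We drop the index when the level is clear.

\paragraph{The Toll Distribution.} For $\sigma,\kappa>0$, let $\mathrm{Toll}(\sigma,\kappa)$ be the distribution on $[0,\sigma\kappa]$ whose density at $x$ is proportional to $e^{x/\sigma}$.

\begin{observation}\label{obs:toll}
If $\tau\sim\mathrm{Toll}(\sigma,\kappa)$, then for all $x\in\mathbb{R}$ and $\xi\ge0$,
\begin{equation*}
\PP(x-\xi\le\tau\le x)\le\frac{\xi}{\sigma}\left(\PP(\tau<x)+\frac1{e^\kappa-1}\right).
\end{equation*}
\end{observation}
\begin{proof}
At a point $x'$ of the support, the density is $\frac{e^{x'/\sigma}}{\sigma(e^\kappa-1)}=\frac1\sigma\big(\PP(\tau<x')+\frac1{e^\kappa-1}\big)$. Integrate over $[x-\xi,x]$.
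\end{proof}

\section{Ball Carving with Portals}\label{sec:carve}

This section describes and analyzes a single \emph{step}, which removes one cluster $Q$ from a set $U$ of remaining vertices. The step is given a level and labels $y:U\to[1,\lambda]$. All probabilities in this section are over this one step. The samples in Algorithm~\ref{alg:carve} are independent.

\begin{algorithm}[ht]
\caption{\textsc{Carve}$(U,\ell,y)$}\label{alg:carve}
$H\gets G[U]$\\
Sample $c\in U$ uniformly\\
Sample $R$ from the exponential distribution of mean $D$, conditioned on $R\le\lambda D$\\
Color $s\in U$ red if $\dist_H(c,s)\le R+\zeta$, and blue otherwise\\
Sample $\theta_{\red},\theta_{\blue}\in[1,2]$ uniformly\\
\For{$x\in U$}{
$s(x)\gets$ the $s\in U$ of least \emph{score} $\dist_H(x,s)+\theta_{\mathrm{color}(s)}\,\rho\,y(s)$, with ties broken by a fixed order on $V$
}
$S\gets\{x\in U\mid s(x)\text{ is red}\}$\\
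$R'\gets R$ plus a uniform sample from $[0,D]$\\
\Return $Q\gets B_{G[S]}(c,R')$
\end{algorithm}

We call $s(x)$ the \emph{seed} of $x$. The vertices with the same seed as $x$ form the \emph{cell} of $x$.

\begin{observation}\label{obs:geometry}
Every shortest path in $H$ from $x$ to $s(x)$ lies in the cell of $x$ and has weight at most $\zeta$. Moreover,
\begin{equation*}
B_H(c,R)\subseteq Q\subseteq S\subseteq B_H(c,R+2\zeta)
\qquad\text{and}\qquad
\diam(G[Q])\le2(R+D)\le4\lambda D.
\end{equation*}
\end{observation}
\begin{proof}
By the triangle inequality, a candidate preferred to $s(x)$ at a vertex of such a path would also be preferred at $x$. The candidate $x$ has score at most $2\rho\lambda=\zeta$ at $x$, so $\dist_H(x,s(x))\le\zeta$. This gives $B_H(c,R)\subseteq S\subseteq B_H(c,R+2\zeta)$. Shortest paths from $c$ to vertices of $B_H(c,R)$ stay in this ball, hence in $S$, so $B_H(c,R)\subseteq Q$. Finally, $Q$ is a ball of radius at most $R+D$ in $G[S]$.
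\end{proof}

\paragraph{Portals, Ranges and Detours.} The step \emph{cuts} the edges of $\delta_H(Q)$. A cut edge $e=(a,b)$ with $a\in Q$ is \emph{regular} if $w(e)\le\zeta$, the cell of $a$ is contained in $Q$, and $b\notin S$.
\begin{itemize}
\item Regular edges are grouped by the ordered pair $(s(a),s(b))$. One lightest edge of each group is its \emph{portal}. Every edge of the group has \emph{range} $\kappa(e)\coloneqq y(s(a))+y(s(b))$.
\item Every other cut edge is a portal by itself and has range $\kappa(e)\coloneqq2\lambda$.
\end{itemize}
Thus $2\le\kappa(e)\le2\lambda$. Suppose that $e=(a,b)$ is not a portal, and let $p=(a',b')$ be the portal of its group. The \emph{detour} of $e$ walks from $a$ through $s(a)$ to $a'$, crosses $p$, and walks from $b'$ through $s(b)$ to $b$, using shortest paths to and from the seeds. Let $J(e)$ be the multiset of edges of the detour other than $p$. By Observation~\ref{obs:geometry},
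\begin{equation}\label{eq:detour}
w(p)\le w(e),\qquad w(J(e))\le4\zeta=\sigma,
\end{equation}
and every edge of $J(e)$ lies in $G[Q]$ or in $G[U\setminus Q]$. The detour of a portal is the portal itself.

\subsection{The Radius of the Ball}

We compare all costs with the probability $q(a)\coloneqq\PP(a\in Q)$ that the step \emph{captures} a given vertex $a\in U$. Define
\begin{equation*}
Z_U(a,D)\coloneqq\sum_{x\in U}e^{-\dist_{G[U]}(x,a)/D}\in[1,n].
\end{equation*}

\begin{lemma}\label{lem:radius}
For every $a\in U$ and $0\le\xi\le2D$,
\begin{align}
\PP\big(|\dist_H(c,a)-R-\zeta|\le\xi\big)&\le O(\xi/D)\cdot q(a),\label{eq:window}\\
\E\big[R\cdot\I[a\in Q]\big]&\le O(D)\left(1+\ln\frac{Z_U(a,2D)}{Z_U(a,D)}\right)q(a).\label{eq:radius}
\end{align}
\end{lemma}
\begin{proof}
Write $g_x=\dist_H(x,a)$ and $Z=Z_U(a,D)$. We have $\PP(R\ge g)\ge e^{-g/D}-e^{-\lambda}$ for all $g\ge0$, and $ne^{-\lambda}\le\frac12\le\frac Z2$. Since $R\ge g_c$ implies $a\in Q$,
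\begin{equation}\label{eq:capture}
q(a)\ge\frac{Z}{2|U|}.
\end{equation}
The density of $R$ at $g$ is at most $\frac2De^{-g/D}$. Given $c$, the event in \eqref{eq:window} therefore has probability at most $2\xi\cdot\frac2De^{3-g_c/D}$. Averaging over $c$ and using \eqref{eq:capture} proves \eqref{eq:window}.

If $a\in Q$, then $g_c$ is finite and $R\ge g_c-2\zeta$. Given such a center $c$, the same density bound gives $\E[R\cdot\I[a\in Q]\mid c]\le4(g_c+D)e^{-g_c/D}$. Let $\nu$ be the distribution $\nu(x)=e^{-g_x/D}/Z$ on the component of $a$. Then
\begin{equation*}
\E\big[R\cdot\I[a\in Q]\big]\le\frac{4Z}{|U|}\big(D+\E_{x\sim\nu}[g_x]\big).
\end{equation*}
By Jensen's inequality, $\E_\nu[g_x]\le2D\ln\E_\nu[e^{g_x/(2D)}]=2D\ln(Z_U(a,2D)/Z)$. Together with \eqref{eq:capture}, this proves \eqref{eq:radius}.
\end{proof}

\subsection{The Range of a Cut Edge}

The next lemma says that an edge pays, in expectation, only for the best label near it, although its ends may be assigned seeds with much larger labels. Let
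\begin{equation*}
Y(a)\coloneqq\min_{s\in U}\left(\frac{\dist_H(a,s)}{\rho}+y(s)\right)\in[1,\lambda].
\end{equation*}

\begin{lemma}\label{lem:range}
Let $e=(a,b)$ be an edge of $H$ with $w(e)\le D$. Then
\begin{equation*}
\E\big[\kappa(e)\cdot\I[e\text{ is cut}]\big]\le O\left(\frac{w(e)}{D}\right)\left(Y(a)+\min\left\{\frac{w(e)}{\rho},\lambda\right\}\right)q(a).
\end{equation*}
\end{lemma}
\begin{proof}
Write $w=w(e)$ and $Y=Y(a)$. Either end of $e$ may be the one in $Q$. By Observation~\ref{obs:geometry}, $e$ can be cut only if
\begin{equation}\label{eq:near}
|\dist_H(c,a)-R-\zeta|\le\zeta+w.
\end{equation}
If $w>\zeta$, this has probability $O(w/D)q(a)$ by \eqref{eq:window}. The lemma follows in this case, since $\kappa(e)\le2\lambda$ and $w/\rho>\lambda$. Assume from now on that $w\le\zeta$. We first bound the expectation of
\begin{equation*}
X\coloneqq\big(y(s(a))+y(s(b))\big)\cdot\I[e\in\delta_H(S)].
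\end{equation*}

The least score is at most $2\rho Y$ at $a$, and at most $2\rho Y+w$ at $b$. So both seeds are within distance $\xi\coloneqq2\rho Y+2w\le3\zeta$ of $a$. They can have different colors only if $|\dist_H(c,a)-R-\zeta|\le\xi$. This event depends only on $c$ and $R$, and has probability $O(\xi/D)q(a)$.

Now fix $c$ and $R$. We may assume that both colors occur in the component of $e$. Let $F_{\red}(x)$ and $F_{\blue}(x)$ be the least scores at $x$ among red and among blue candidates. Each changes by at most $w$ across $e$. Hence, if an end $x$ of $e$ has a red seed and the other end has a blue seed, then
\begin{equation}\label{eq:tie}
F_{\blue}(x)-2w\le F_{\red}(x)\le F_{\blue}(x).
\end{equation}
Fix $\theta_{\blue}$ as well. As a function of $\theta_{\red}$, the value $F_{\red}(x)$ is continuous, increasing and piecewise linear. Outside finitely many points, its derivative is $\rho\,y(s)$, where $s$ is the best red candidate for $x$. The integral of this derivative over the values of $\theta_{\red}$ that satisfy \eqref{eq:tie} is at most $2w$. Therefore
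\begin{equation*}
\E\big[y(s(x))\cdot\I[x\in S,\ e\in\delta_H(S)]\bigm| c,R\big]\le2w/\rho.
\end{equation*}
The same argument applies with the colors exchanged. Summing over both ends and both colors gives $\E[X\mid c,R]\le\min\{8w/\rho,2\lambda\}$. Thus
\begin{equation}\label{eq:X}
\E[X]\le O\left(\frac{\rho Y+w}{D}\right)\min\left\{\frac w\rho,\lambda\right\}q(a)
\le O\left(\frac wD\right)\left(Y+\min\left\{\frac w\rho,\lambda\right\}\right)q(a).
\end{equation}

There are three ways in which $e$ can be cut.
\begin{itemize}
\item The edge is regular. Then $\kappa(e)=X$.
\item We have $e\in\delta_H(S)$, and its end $x\in Q$ has a cell not contained in $Q$. Every vertex of this cell is within distance $2\zeta$ of $x$ in $G[S]$, so $R'-2\zeta<\dist_{G[S]}(c,x)\le R'$. Given $c,R,\theta_{\red},\theta_{\blue}$, this has probability at most $2\zeta/D$. The contribution of this case is at most $2\lambda\cdot\frac{2\zeta}D\cdot\PP(e\in\delta_H(S))\le\E[X]$, since $4\lambda\zeta/D=\lambda\eta\le1$.
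\item Both ends are in $S$. Then $R'$ falls between their distances from $c$ in $G[S]$, which has probability at most $w/D$ given $c,R,\theta_{\red},\theta_{\blue}$. Also \eqref{eq:near} must hold, which has probability $O(\zeta/D)q(a)$. The contribution is at most $2\lambda\cdot\frac wD\cdot O(\zeta/D)q(a)=O(w/D)q(a)$.
\end{itemize}
Adding the three contributions and using \eqref{eq:X} proves the lemma.
\end{proof}

\section{Portal Hierarchies}\label{sec:hierarchy}

\begin{algorithm}[ht]
\caption{\textsc{PortalHierarchy}$(G)$}\label{alg:hierarchy}
$\cC_L\gets\{V\}$\\
\For{$\ell=L-1,\dots,0$}{
$\cC_\ell\gets\emptyset$\\
\For{$C\in\cC_{\ell+1}$, in order of smallest vertex}{
Sample a uniformly random bijection $\pi:C\to\{1,\dots,|C|\}$\\
$y(s)\gets1+2\ln\pi(s)$ for every $s\in C$\\
$U\gets C$\\
\While{$U\ne\emptyset$}{
$Q\gets\textsc{Carve}(U,\ell,y)$\\
Add $Q$ to $\cC_\ell$, and set $U\gets U\setminus Q$
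}
}
}
\Return $\{\cC_\ell\}_\ell$, with all portals, ranges and detours
\end{algorithm}

Algorithm~\ref{alg:hierarchy} applies the step at all scales. Let $C_\ell(a)$ be the cluster of $\cC_\ell$ that contains $a$, and let $C_\ell(a)=\{a\}$ for $\ell<0$. Since $4\lambda D_0<1$, the clusters of $\cC_0$ are single vertices. So every edge $e$ is cut in exactly one step. If this step has level $\ell$, we say that $e$ has \emph{level} $\ell_e=\ell$ and \emph{charge}
\begin{equation*}
\chi(e)\coloneqq2\sigma_\ell\,\kappa(e).
\end{equation*}
There are at most $nL$ steps. Let $\cF_t$ be the history of the first $t$ steps, including the labels they used. We prove three properties of the hierarchy.

\begin{lemma}[Diameters]\label{lem:diam}
For every $a\in V$, we have $\sum_{\ell=0}^L\E[\diam(G[C_\ell(a)])]/D_\ell=O(\lambda)$.
\end{lemma}

\begin{lemma}[Charges]\label{lem:charge}
If $c_1$ is large enough, then for every $t\ge0$ and every edge $e$ that is not cut in the first $t$ steps, $\E[\chi(e)\mid\cF_t]\le\frac\varepsilon8w(e)$.
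\end{lemma}

\begin{lemma}[Ranges]\label{lem:kraft}
For $C\in\cC_{\ell+1}$, let $\Pi_\ell(C)$ be the set of level-$\ell$ portals with both ends in $C$. Then $\sum_{p\in\Pi_\ell(C)}1/(e^{\kappa(p)}-1)\le1$.
\end{lemma}

The first two proofs use the same identity. Fix a vertex $a$ and a level. Consider the steps $t$ of this level that begin with $a\in U$, let $q_t(a)$ be the value of $q(a)$ in step $t$, and let $t(a)$ be the step that captures $a$. If $X_t\ge0$ is determined when step $t$ begins, then
\begin{equation}\label{eq:sum}
\E\Big[\sum_tX_t\,q_t(a)\Big]=\E\Big[\sum_tX_t\,\I[t=t(a)]\Big]=\E[X_{t(a)}].
\end{equation}
This remains true for the sum over future steps if we condition on any history in which $a$ has not yet been captured at this level.

\begin{proof}[Proof of Lemma~\ref{lem:diam}]
The term $\ell=L$ is at most $1$. For $\ell<L$, let $U_\ell$ be the set $U$ at the beginning of the step that captures $a$ at level $\ell$, and let $U_L=V$. By Observation~\ref{obs:geometry}, \eqref{eq:radius} and \eqref{eq:sum},
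\begin{equation*}
\frac{\E[\diam(G[C_\ell(a)])]}{D_\ell}\le O(1)\cdot\E\left[1+\ln\frac{Z_{U_\ell}(a,D_{\ell+1})}{Z_{U_\ell}(a,D_\ell)}\right].
\end{equation*}
We have $U_\ell\subseteq C_{\ell+1}(a)\subseteq U_{\ell+1}$. Passing to a subset removes terms from $Z$ and can only increase distances, so $Z_{U_\ell}(a,D_{\ell+1})\le Z_{U_{\ell+1}}(a,D_{\ell+1})$. The logarithms thus sum to at most $\ln(Z_{U_L}(a,D_L)/Z_{U_0}(a,D_0))\le\ln n$, and the total is $O(L+\ln n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Let $e=(a,b)$ and $w=w(e)$, and condition on $\cF_t$ throughout. If $e$ is cut at a level with $D_\ell<w$, then $\chi(e)\le4\eta\lambda w$. Consider a level with $D_\ell\ge w$ at which $e$ can still be cut. By Lemma~\ref{lem:range} and \eqref{eq:sum},
\begin{equation}\label{eq:level}
\E\big[\chi(e)\cdot\I[\ell_e=\ell]\big]\le O(\eta w)\left(\E[Y_\ell]+\min\left\{\frac w{\rho_\ell},\lambda\right\}\right),
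\end{equation}
where $Y_\ell$ is the value of $Y(a)$ in the step that captures $a$ at level $\ell$. Since $D_\ell/\rho_\ell\le2^h$, at most $h+1$ levels have $\rho_\ell<w\le D_\ell$. Over the levels with $\rho_\ell\ge w$, the values $w/\rho_\ell$ sum to at most $2$. So the minima in \eqref{eq:level} sum to $O(h\lambda)$.

For the level of step $t$, we use $Y_\ell\le\lambda$. For a level $\ell$ that has not yet begun, condition further on all higher levels. This fixes $C=C_{\ell+1}(a)$ and $N\coloneqq B_{G[C]}(a,\rho_\ell)$, while the bijection $\pi$ on $C$ is still uniform. If $N\subseteq U$ at the beginning of the step that captures $a$, then $Y_\ell\le1+\min_{s\in N}y(s)$. The expected minimum of $\pi$ on $N$ is $\frac{|C|+1}{|N|+1}\le\frac{|C|}{|N|}$, so by Jensen's inequality,
\begin{equation*}
\E\Big[\min_{s\in N}y(s)\Big]\le1+2\ln\frac{|C|}{|N|}.
\end{equation*}
Otherwise, the first step that removes a vertex of $N$ does not capture $a$. In that step, $R<\dist_H(c,a)\le R+2\zeta+\rho$. By \eqref{eq:window} and \eqref{eq:sum}, such a step occurs with probability $O(\zeta/D)=O(1/\lambda)$. As $Y_\ell\le\lambda$ always, the conditional expectation of $Y_\ell$ is at most $O(1)+2\ln(|C|/|N|)$.

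For $\ell\ge h$, the choice of $h$ gives $4\lambda D_{\ell-h}\le\rho_\ell$. Hence $C_{\ell-h}(a)\subseteq N$ in every outcome, and this is trivial for $\ell<h$. Moreover,
\begin{equation*}
\sum_{\ell=0}^{L-1}\ln\frac{|C_{\ell+1}(a)|}{|C_{\ell-h}(a)|}\le(h+1)\ln n.
\end{equation*}
So the terms $\E[Y_\ell]$ sum to $O(L+h\lambda)$, and $\E[\chi(e)]=O(\eta h\lambda)\cdot w$. Finally, $h=O((1+\ln c_1)\ln(\lambda/\varepsilon))$, which gives $\eta h\lambda=O(\varepsilon(1+\ln c_1)/c_1)$. We fix $c_1$ so large that $\E[\chi(e)]\le\varepsilon w/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kraft}]
A regular group with seeds $(s,s')$ has $s\in Q$, because $s$ lies in its own cell. So $s$ leaves $U$ in the step that creates the group, and each ordered pair of vertices of $C$ is used by at most one portal of $\Pi_\ell(C)$. There are at most $n^2$ other portals. Hence
\begin{equation*}
\sum_{p\in\Pi_\ell(C)}e^{-\kappa(p)}\le\Big(\sum_{s\in C}e^{-y(s)}\Big)^2+n^2e^{-2\lambda}
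\le\Big(\frac1e\sum_{i\ge1}\frac1{i^2}\Big)^2+\frac1{e^2n^2}\le\frac12.
\end{equation*}
The lemma follows from $1/(e^\kappa-1)\le2e^{-\kappa}$ for $\kappa\ge2$.
\end{proof}

\section{LSSTs From Portal Hierarchies}\label{sec:lsst}

Algorithm~\ref{alg:perturb} turns the hierarchy into a perturbation. Its last loop is well defined, because the edges of $J(e)$ are cut later than $e$.

\begin{algorithm}[ht]
\caption{\textsc{Perturb}$(G)$}\label{alg:perturb}
Run $\textsc{PortalHierarchy}(G)$\\
\For{every portal $p$}{
Sample $\tau_p\sim\mathrm{Toll}(\sigma_{\ell_p},\kappa(p))$ independently\\
$\tw(p)\gets w(p)+\tau_p$
}
\For{every other edge $e$, from the last one cut to the first}{
$\tw(e)\gets w(e)+\tau_p+\tw(J(e))+\sigma_{\ell_e}$, where $p$ is the portal of $e$
}
\Return $\Delta\gets\tw-w$
\end{algorithm}

\begin{lemma}\label{lem:stretch}
For every edge $e=(u,v)$ and every root $r$,
\begin{equation*}
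\E[\Delta(e)]\le\varepsilon w(e)\qquad\text{and}\qquad\E[\dist_{\tT_r}(u,v)]=O(\lambda/\eta)\cdot w(e).
\end{equation*}
\end{lemma}

We fix $e=(u,v)$ and $r$ for the rest of the section. By \eqref{eq:detour}, an edge that is not a portal is strictly longer in $\tG$ than its detour. So for all values of the tolls, \emph{shortest paths of $\tG$ use only portals}. The tolls are continuous and, given the hierarchy, independent. Hence distinct simple paths of portals with the same ends almost surely have distinct lengths. Let $P_u$ and $P_v$ be the shortest paths from $r$ to $u$ and to $v$.

\paragraph{Tracked Walks.} To bound perturbed distances, we follow a walk while the hierarchy is built. At any time, each edge of the walk is either uncut or a portal. Its \emph{nominal length} counts $w(f)$ for an uncut edge $f$, and $w(p)+\sigma_{\ell_p}\kappa(p)$ for a portal $p$. We also keep a nondecreasing \emph{budget}, which is always at least the nominal length. Initially the walk consists of uncut edges, and the budget is its weight.

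Suppose that step $t$ has level $\ell$ and returns $Q$. Let $\chi_t$ be the sum of $\chi(f)$ over all occurrences in the current walk of edges $f$ cut in this step. We use two update rules.
\begin{itemize}
\item \textbf{Plain rule.} Replace each such occurrence by its detour, and add $\chi_t$ to the budget. By \eqref{eq:detour}, replacing $f$ adds at most $\sigma_\ell\kappa(f)+\sigma_\ell\le\chi(f)$ to the nominal length.
\item \textbf{Shortcut rule.} If $\chi_t\le12\lambda D_\ell$, apply the plain rule. Otherwise, replace the part of the walk between its first and last visits to $Q$ by a shortest path in $G[Q]$, which has weight at most $4\lambda D_\ell$. At most two occurrences of edges cut in this step remain, each of charge at most $4\lambda D_\ell$. Replace them by their detours, and add $12\lambda D_\ell$ to the budget.
\end{itemize}
Under both rules, the increase of the budget is at most $\chi_t$, and it is at least the total weight of the uncut edges added to the walk. At the end the walk consists of portals. Its final budget does not depend on the tolls, and it bounds the length of the final walk in $\tG$ for all values of the tolls.

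\begin{claim}\label{clm:drift}
Under either rule, let $X_t$ be the budget after step $t$, and let $X$ be the final budget. Then $\E[X-X_t\mid\cF_t]\le\frac\varepsilon7X_t$.
\end{claim}
\begin{proof}
Consider the occurrences of uncut edges that are in the walk after step $t$ or are added later. Their total weight is at most $X_t+(X-X_t)=X$, and $X-X_t$ is at most the sum of their charges. Apply Lemma~\ref{lem:charge} to each occurrence, at time $t$ or at the later time when it is added. This gives $\E[X-X_t\mid\cF_t]\le\frac\varepsilon8\E[X\mid\cF_t]$. The variable $X$ is bounded, since there are at most $nL$ steps, so we may rearrange.
\end{proof}

For an edge $f$, let $A(f)$ be the final budget of the walk that starts as $f$ and follows the plain rule. If $f$ is a portal, then $A(f)-w(f)=\chi(f)\ge\Delta(f)$. Otherwise, by \eqref{eq:detour} and $\kappa(f)\ge2$,
\begin{equation*}
A(f)-w(f)=\chi(f)+\sum_{f'\in J(f)}\big(A(f')-w(f')\big)
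\qquad\text{and}\qquad
\Delta(f)\le\chi(f)+\sum_{f'\in J(f)}\Delta(f').
\end{equation*}
By induction from the last edge cut to the first, $\Delta(f)\le A(f)-w(f)$. Write $A=A(e)$. Claim~\ref{clm:drift} with $t=0$ gives
\begin{equation}\label{eq:A}
\E[\Delta(e)]\le\E[A]-w(e)\le\varepsilon w(e)/7,
\end{equation}
which is the first part of Lemma~\ref{lem:stretch}. Let $A^{(j)}$ be the total increase of this budget during level $j$.

\paragraph{Distances Inside a Cluster.} Suppose that $u,v\in C\in\cC_{\ell+1}$. For $x\in C$, start a tracked walk at the beginning of level $\ell$ as a shortest $x$--$u$ path of $G[C]$, and let it follow the shortcut rule. Call its final budget $M_\ell(x)$. Then $\dist_{\tG}(x,u)\le M_\ell(x)$.

\begin{claim}\label{clm:product}
Condition on all steps of levels above $\ell$, and suppose that $u,v\in C\in\cC_{\ell+1}$. For every fixed $x\in C$,
\begin{equation*}
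\E[A\cdot M_\ell(x)]\le2w(e)\diam(G[C])+24\lambda\sum_{j\le\ell}D_j\,\E[A^{(j)}].
\end{equation*}
\end{claim}
\begin{proof}
Number the remaining steps $1,2,\dots$, and let $A_t$ and $M_t$ be the two budgets after step $t$, with final values $A$ and $M$. Let $\alpha_t$ and $\beta_t$ be their increases in step $t$. Set $\alpha_0=A_0=w(e)$ and $\beta_0=M_0\le\diam(G[C])$. Expanding the product,
\begin{equation*}
AM=\sum_{t\ge0}\alpha_t\beta_t+\sum_{t\ge0}\alpha_t(M-M_t)+\sum_{t\ge0}\beta_t(A-A_t).
\end{equation*}
By Claim~\ref{clm:drift}, $\E[\alpha_t(M-M_t)]\le\frac17\E[\alpha_tM_t]\le\frac17\E[\alpha_tM]$. So the second sum has expectation at most $\frac17\E[AM]$, and by the same argument so does the third. Therefore $\E[AM]\le2\,\E[\sum_t\alpha_t\beta_t]$. It remains to note that $\beta_t\le12\lambda D_j$ for a step of level $j$.
\end{proof}

Let $z_{\ell+1}$ be the vertex of $C_{\ell+1}(u)$ that is closest to $r$ in $\tG$.

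\begin{claim}\label{clm:entry}
Every vertex $x\in C_{\ell+1}(u)$ on $P_u$ satisfies $\dist_{\tG}(x,u)\le\dist_{\tG}(z_{\ell+1},u)$. Moreover, the bound of Claim~\ref{clm:product} also holds for $\E[A\cdot M_\ell(z_{\ell+1})]$.
\end{claim}
\begin{proof}
Write $z=z_{\ell+1}$ and $C=C_{\ell+1}(u)$. The first part follows from
\begin{equation*}
\dist_{\tG}(x,u)=\dist_{\tG}(r,u)-\dist_{\tG}(r,x)\le\dist_{\tG}(r,u)-\dist_{\tG}(r,z)\le\dist_{\tG}(z,u).
\end{equation*}
A shortest path from $r$ to the set $C$ uses only portals, and it uses no edge of $G[C]$. Given the levels above $\ell$, the vertex $z$ is thus determined by the steps in the other clusters and by the tolls of the portals that are not edges of $G[C]$. In contrast, $A$ and all the values $M_\ell(x)$ are determined by the steps inside $C$. These two sources of randomness are independent, so we may condition on $z=x$ and apply Claim~\ref{clm:product}.
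\end{proof}

\paragraph{Sharing a Portal.} For $0\le\ell<L$, let $I_\ell$ be the event that $v\in C_{\ell+1}(u)$ and one of the following holds:
\begin{itemize}
\item $v\notin C_\ell(u)$, or
\item $P_u$ has an edge in $\delta_G(C_\ell(u))$, and the last such edge belongs to $\Pi_\ell(C_{\ell+1}(u))$ but not to $P_v$.
\end{itemize}
The next claim plays the role of the gap lemma of \cite{DHP26}. Its proof is the threshold argument behind the isolation lemma \cite{MVV87,BV06}.

\begin{claim}\label{clm:gap}
Condition on the whole hierarchy and on the tolls of all portals outside $\Pi\coloneqq\Pi_\ell(C_{\ell+1}(u))$. Then, almost surely, $\PP(I_\ell)\le4A/\sigma_\ell$.
\end{claim}
\begin{proof}
We may assume that $v\in C_{\ell+1}(u)$. If $v\notin C_\ell(u)$, then $e$ has level $\ell$, so $A\ge\chi(e)\ge\sigma_\ell$ and there is nothing to prove. Suppose that $v\in C'\coloneqq C_\ell(u)$. The final tracked walk of $e$ then joins $u$ and $v$ by portals inside $G[C']$, and its length is at most $A$.

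For $p\in\Pi\cap\delta_G(C')$, let $E_p$ be the event that $p$ is the last edge of $P_u$ in $\delta_G(C')$. Fix all tolls except $\tau_p$, and consider the simple $r$--$u$ paths that consist of portals. Let $d_0\le\infty$ be the least length of one that avoids $p$. If none of them uses $p$, then $E_p$ is impossible. Otherwise let $P$ be the shortest one that uses $p$, and write its length as $d_1+\tau_p$. None of $d_0$, $d_1$ and $P$ depends on $\tau_p$.

We have $P_u=P$ if $\tau_p<d_0-d_1$, and $p\notin P_u$ if $\tau_p>d_0-d_1$. If $p$ is not the last edge of $P$ in $\delta_G(C')$, then $E_p$ has probability zero. If it is, then $E_p$ agrees with $\{\tau_p<d_0-d_1\}$ up to a null set.

Suppose that $E_p$ occurs and $p\notin P_v$. Then $P_v$, followed by the walk from $v$ to $u$, avoids $p$. Hence
\begin{equation*}
d_0\le\dist_{\tG}(r,v)+A\le\dist_{\tG}(r,u)+2A=d_1+\tau_p+2A.
\end{equation*}
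So $d_0$ is finite and $\tau_p\in[d_0-d_1-2A,\,d_0-d_1]$. Applying Observation~\ref{obs:toll} and averaging over the other tolls in $\Pi$, we get
\begin{equation*}
\PP(E_p\text{ and }p\notin P_v)\le\frac{2A}{\sigma_\ell}\left(\PP(E_p)+\frac1{e^{\kappa(p)}-1}\right).
\end{equation*}
The events $E_p$ are disjoint. Summing over $p$ and using Lemma~\ref{lem:kraft} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
Only the second part remains. Let $x_j$ be the first vertex of the longest suffix of $P_u$ that lies in $C_j(u)$. Let $\ell+1$ be the least index such that $v\in C_{\ell+1}(u)$ and $x_{\ell+1}$ lies on $P_v$. It exists because $x_L=r$, and $\ell\ge0$ because $C_0(u)=\{u\}$.

The event $I_\ell$ occurs for this $\ell$. This is clear if $v\notin C_\ell(u)$. Otherwise $x_\ell$ is not on $P_v$, so it comes strictly after $x_{\ell+1}$ on $P_u$. The edge by which $P_u$ reaches $x_\ell$ is its last edge in $\delta_G(C_\ell(u))$. This edge is a portal with both ends in $C_{\ell+1}(u)$, so it has level $\ell$, and it is not on $P_v$.

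Since $x_{\ell+1}$ is an ancestor of both $u$ and $v$ in $\tT_r$, Claim~\ref{clm:entry} gives
\begin{equation*}
\dist_{\tT_r}(u,v)\le\dist_{\tG}(x_{\ell+1},u)+\dist_{\tG}(x_{\ell+1},v)\le2M_\ell(z_{\ell+1})+A.
\end{equation*}
Define $M_\ell(\cdot)$ to be zero when $v\notin C_{\ell+1}(u)$. Then, almost surely,
\begin{equation*}
\dist_{\tT_r}(u,v)\le A+2\sum_{\ell=0}^{L-1}\I[I_\ell]\cdot M_\ell(z_{\ell+1}).
\end{equation*}
The conditioning in Claim~\ref{clm:gap} determines both $A$ and $M_\ell(z_{\ell+1})$. Applying that claim, and then Claims~\ref{clm:product} and~\ref{clm:entry}, we obtain
\begin{align*}
\E[\dist_{\tT_r}(u,v)]
&\le\E[A]+\sum_{\ell=0}^{L-1}\frac8{\eta D_\ell}\,\E[A\cdot M_\ell(z_{\ell+1})]\\
&\le\E[A]+\frac{32\,w(e)}\eta\sum_{\ell=0}^{L-1}\frac{\E[\diam(G[C_{\ell+1}(u)])]}{D_{\ell+1}}
+\frac{192\lambda}\eta\sum_{j=0}^{L-1}\E[A^{(j)}]\sum_{\ell\ge j}\frac{D_j}{D_\ell}.
\end{align*}
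The first sum is $O(\lambda)$ by Lemma~\ref{lem:diam}. The double sum is at most $2\,\E[A]$, and $\E[A]\le2w(e)$ by \eqref{eq:A}. The total is $O(\lambda/\eta)\cdot w(e)$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:perturb} does not use the root, and by Lemma~\ref{lem:stretch} its output is an $\varepsilon$-perturbation. Summing the second bound of that lemma along a shortest $u$--$v$ path of $G$ gives
\begin{equation*}
\frac{\E[\dist_{\tT_r}(u,v)]}{\dist_G(u,v)}=O\left(\frac\lambda\eta\right)=O\left(\frac{\lambda^2}\varepsilon\ln\frac\lambda\varepsilon\right).
\end{equation*}
The first inequality of the theorem holds because $\dist_{\tG}\ge\dist_G$. The running time is verified in Appendix~\ref{sec:deferred}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=\lfloor\frac12\log_3n\rfloor$, and choose the integer $j$ such that $\beta\coloneqq2^{-j}$ lies in $[8\varepsilon/K,16\varepsilon/K)$. Then $K\beta<\frac12$ and $1\le j=O(\log n)$.

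\emph{The graph.} We use a one-sided variant of the diamond graphs. Let $G_0$ be a path from a source to a sink whose vertices are at distances $2^j,2^{j-1},\dots,2,1,0$ from the sink. To form $G_{k+1}$, put two copies of $G_k$ in parallel and follow them by a third copy in series. Orient all edges from source to sink. By induction, every directed source--sink path of $G_k$ has length $2^{k+j}$ and is a shortest path. Also, for each $0\le i\le k+j$, all these paths share their vertex at distance $2^i$ from the sink.

Let $G=G_K$, with its source as the root $r$. It has $3^K(j+1)<n$ edges, each of weight at most $2^j\le nK$. To reach exactly $n$ vertices, attach a pendant path at the sink. This path plays no further role.

A \emph{fork} of order $k\in\{0,\dots,K-1\}$ consists of the two parallel copies $X_1,X_2$ of $G_k$ in a copy of $G_{k+1}$. Let $s$ and $t$ be their common source and sink, and let $u_i$ be the vertex of $X_i$ at distance $2^k$ from $t$. The \emph{tail} of the fork consists of the part of $X_1$ from $u_1$ to $t$ and the part of $X_2$ from $u_2$ to $t$. A fork is \emph{exposed} if it is not contained in the tail of another fork. Since $u_i$ separates $s$ from $t$ in $X_i$, a smaller fork in $X_i$ lies entirely before or entirely after $u_i$. Hence the tails of the exposed forks are edge-disjoint.

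Let $P$ be a random directed path from $r$ to the sink of $G_K$ that chooses a side of each fork by a fair coin, independently of $\Delta$ and $T_r$. For an edge set $F$, define $\mu(F)\coloneqq\E[w(P\cap F)]/2^{K+j}$. The forks of any one order have total measure $\frac12$, and the tail of a fork has $\beta$ times the measure of the fork. The union of all tails thus has measure at most $K\beta/2\le\frac14$. So the exposed forks of each order have total measure at least $\frac14$, and
\begin{equation}\label{eq:tails}
\sum_{\text{exposed forks}}\mu(\text{tail})\ge\frac{K\beta}4\ge2\varepsilon.
\end{equation}

\emph{Some fork is often not reversed.} Let $\varphi(x)=\dist_{\tG}(r,x)$. Define the \emph{slack} of a directed edge $(x,x')$ as $\tw(x,x')+\varphi(x)-\varphi(x')\ge0$. The value of $\varphi$ at the sink is at least $w(P)$, so the total slack of $P$ is at most $\Delta(P)$. Its expectation is therefore at most $\varepsilon2^{K+j}$.

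Call a fork \emph{reversed} if the tree path from $r$ to $u_i$ passes through $t$ for some $i\in\{1,2\}$. In that case $\varphi(u_i)\ge\varphi(t)+2^k$, so every directed path from $u_i$ to $t$ has total slack at least $2\cdot2^k$. Given that $P$ traverses the fork, it uses $X_i$ with probability $\frac12$. The expected slack of $P$ in the tail is thus at least
\begin{equation*}
\PP(\text{reversed})\cdot\PP(P\text{ traverses the fork})\cdot2^k=\PP(\text{reversed})\cdot\mu(\text{tail})\cdot2^{K+j}.
\end{equation*}
Summing over the exposed forks gives $\sum\PP(\text{reversed})\,\mu(\text{tail})\le\varepsilon$. By \eqref{eq:tails}, some fork is reversed with probability at most $\frac12$. Fix it, and let $k$ be its order.

\emph{The stretch of $u_1,u_2$.} If the fork is not reversed, then the tree path to $u_i$ enters $X_i$ at $s$ and stays in $X_i$, for both $i$. Then
\begin{equation*}
\dist_{T_r}(u_1,u_2)\ge2(2^{k+j}-2^k)\ge2^{k+j}.
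\end{equation*}
On the other hand, $\E[\dist_{\tG}(u_1,u_2)]\le(1+\varepsilon)2^{k+1}\le2^{k+2}$. By Markov's inequality, this distance exceeds $2^{k+4}$ with probability at most $\frac14$. With probability at least $\frac14$, the ratio of the two distances is therefore at least $2^{j-4}$. Its expectation is at least $2^{j-6}\ge K/(1024\,\varepsilon)$.
\end{proof}

\appendix

\section{Deferred Proofs}\label{sec:deferred}

\begin{lemma}
Algorithm~\ref{alg:perturb} can be implemented in expected time $\widetilde O(m)$.
\end{lemma}
\begin{proof}
A step needs the seeds only of the vertices in $B_H(c,R+3\zeta)$. Indeed, this ball contains $S$ and both ends of every cut edge of weight at most $\zeta$. By Observation~\ref{obs:geometry}, these seeds and the shortest paths to them lie in $N\coloneqq B_H(c,R+4\zeta)$.

We find $N$ and its colors by Dijkstra's algorithm from $c$. One multi-source run in $G[N]$, in which each $s$ starts with the value $\theta_{\mathrm{color}(s)}\rho\,y(s)$, finds the required seeds and a forest of shortest paths to them. We store this forest and use its paths for the detours. A third run finds $Q$, after which the groups and portals are found by sorting. Up to logarithmic factors, the time is the sum of the degrees of the vertices of $N$.

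If a vertex $a\in N$ is not captured, then $|\dist_H(c,a)-R-\zeta|\le3\zeta$. By \eqref{eq:window} and \eqref{eq:sum}, each vertex thus belongs to $N$ in $O(1)$ steps per level in expectation. There are $L=O(\log n)$ levels, so the hierarchy takes expected time $\widetilde O(m)$.

To compute $\tw$, process the steps in reverse order. In a given step, consider the stored trees of the blue cells and of the cells contained in $Q$. Their edges are cut later, so their perturbed weights are already known. One traversal gives the $\tw$-depth of each of their vertices, and each value $\tw(J(e))$ is a sum of four such depths. This costs no more than the step itself.
\end{proof}

\end{document}
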